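\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\one}{\mathbf{1}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Nb}{\overline{N}}

\title{From edges to the signless Laplacian spectral radius:\\
a sharp transfer theorem for $K_{t-1}\vee T_{n-t+1,r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Jin, Zhang and Zheng proved that if $F$ is $t$-color-critical with $\chi(F)=r+1\ge4$ and $n$ is large, then $K_{t-1}\vee T_{n-t+1,r}$ is the unique $n$-vertex $F$-free graph of maximum signless Laplacian spectral radius. We extend this theorem to $r=2$ and remove the color-criticality assumption. Let $t\ge1$, $r\ge2$ and $(t,r)\ne(1,2)$, and let $\cF$ be any family of graphs for which this join is edge-extremal at all orders from $m$ on. We show that it is the unique signless Laplacian spectral extremal graph at all orders from an explicit $N$ on. The pair $(1,2)$ is a true exception. We also find the best possible $N$ for fixed $t$ and $r$. It is $\frac{r-\sqrt r}{r-1-\sqrt{r-1}}\,m+O(1)$ for $r\ge3$, and $\frac{6-4\sqrt2}{t-1}\,m^2+O(m)$ for $r=2$. The Petersen graph, the dodecahedron, the icosahedron and disjoint unions of at least two odd cycles are special cases.
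\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $e(G)$ is the number of edges of $G$. We write $G_1\vee G_2$ for the join of two graphs, $\overline G$ for the complement of $G$, and $T_{n,r}$ for the $r$-partite Tur\'an graph of order $n$. For integers $t\ge1$ and $r\ge2$, put
\[
H_n=K_{t-1}\vee T_{n-t+1,r}.
\]
Given a family $\cF$ of graphs, a graph is \emph{$\cF$-free} if no member of $\cF$ is a subgraph of it. Let $\EX(n,\cF)$ be the set of $\cF$-free graphs of order $n$ with the most edges. When $\cF=\{F\}$, we write $F$ for $\cF$.

\begin{definition}
A graph $F$ with $\chi(F)=r+1$ is \emph{$t$-color-critical} if deleting any $t-1$ vertices leaves the chromatic number unchanged, and $V(F)$ splits into $r-1$ independent sets and one set that spans exactly $t$ edges, these edges being pairwise disjoint.
\end{definition}

\begin{theorem}[Simonovits \cite{Sim74}]\label{thm:sim}
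If $t\ge1$, $r\ge2$ and $F$ is $t$-color-critical with $\chi(F)=r+1$, then $\EX(n,F)=\{H_n\}$ for all large $n$.
\end{theorem}

The analogue for the adjacency spectral radius was proved in \cite{FGKLZ,Zhang}. The adjacency problem for further families with edge-extremal graph $H_n$, including the icosahedron, is studied in \cite{CTJ}.

Let $A(G)$ and $D(G)$ be the adjacency and degree matrices of $G$. The \emph{signless Laplacian spectral radius} $q(G)$ is the largest eigenvalue of $Q(G)=D(G)+A(G)$. Let $\EX_q(n,\cF)$ be the set of $\cF$-free graphs of order $n$ that maximize $q$.

For $r\ge3$, He, Jin and Zhang \cite{HJZ} showed that $\EX_q(n,K_{r+1})=\{T_{n,r}\}$. For large $n$, Zheng, Li and Li \cite{ZLL} extended this to color-critical graphs, and Chen, Jin, Zhang and Zhang \cite{CJZZ} proved that $\EX_q(n,F)\subseteq\EX(n,F)$ when the Tur\'an number of $F$ is $e(T_{n,r})+O(1)$. After Zhao, You and Zeng \cite{ZYZ} had treated $tK_{r+1}$, a conjecture from \cite{ZLL} was settled as follows.

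\begin{theorem}[Chen, Jin, Zhang and Zheng \cite{source}]\label{thm:source}
If $t\ge1$, $r\ge3$ and $F$ is $t$-color-critical with $\chi(F)=r+1$, then $\EX_q(n,F)=\{H_n\}$ for all large $n$.
\end{theorem}

The proof uses spectral stability, which fails for $r=2$: a star and $T_{n,2}$ have the same value of $q$. For $r=2$ and $t\ge2$, the conclusion was known for $F=tK_3$. Zhang and Wang \cite{ZW} proved the case $t=2$, Zeng \cite{Zeng} proved all cases for $n\ge28t-17$, and Chen, Jin and Zhang \cite{CJZ} gave a proof for large $n$.

We show that the edge-extremality of $H_n$ is all that is needed, and that this includes the case $r=2$.

\begin{theorem}\label{thm:main}
Let $t\ge1$, $r\ge2$ and $m\ge t$ be integers with $(t,r)\ne(1,2)$. Let $\cF$ be a finite or infinite family of graphs such that $H_s\in\EX(s,\cF)$ for every $s\ge m$. Then $\EX_q(n,\cF)=\{H_n\}$ whenever
\[
n\ge\frac{r}{r-2}(m+2r)\quad\text{if } r\ge3,
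\qquad\qquad
n\ge\frac{(m+3)^2}{t-1}\quad\text{if } r=2.
\]
\end{theorem}

If $(t,r)=(1,2)$, the conclusion fails for every such $\cF$ and every $n\ge4$. Indeed, all complete bipartite graphs of order $n$ are then $\cF$-free and have $q=n$.

Let $N_{t,r}(m)$ be the least $N$ such that $\EX_q(n,\cF)=\{H_n\}$ for all $n\ge N$ and all $\cF$ as in Theorem~\ref{thm:main}. Our second result determines this threshold, including its leading constant.

\begin{theorem}\label{thm:sharp}
Fix $t\ge1$ and $r\ge2$ with $(t,r)\ne(1,2)$. As $m\to\infty$,
\[
N_{t,r}(m)=
\begin{cases}
\dfrac{r-\sqrt r}{r-1-\sqrt{r-1}}\,m+O(1), & r\ge3,\\[3mm]
\dfrac{6-4\sqrt2}{t-1}\,m^2+O(m), & r=2.
\end{cases}
\]
\end{theorem}

The lower bound comes from an infinite family, and a particular forbidden graph may have a smaller threshold.

\begin{coro}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $r\ge2$, $(t,r)\neq(1,2)$ and $F$ is $t$-color-critical with $\chi(F)=r+1$, then $\EX_q(n,F)=\{H_n\}$. This applies, with $r=2$, to any disjoint union of $t\ge2$ odd cycles.
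\item[(ii)] For the Petersen graph, the dodecahedron and the icosahedron, the unique member of $\EX_q(n,F)$ is $K_2\vee T_{n-2,2}$, $K_5\vee T_{n-5,2}$ and $K_2\vee T_{n-2,3}$, respectively.
\end{enumerate}
\end{coro}

\begin{proof}
The stated graphs are edge-extremal for large $n$, by Theorem~\ref{thm:sim} in (i) and by results of Simonovits \cite{Sim99,Sim74,SimIco} in (ii). Apply Theorem~\ref{thm:main}.
\end{proof}

\noindent\textbf{Our approach.}
We replace $q(G)$ by the maximum $\Phi(G)$ of a concave quadratic function. This is a variant of the coronal of a graph \cite{MM}, which Liu and Ning \cite{LN} applied to spectral Tur\'an problems. The proof then uses two tools and no stability theorem.

The first tool is a Motzkin--Straus type inequality for bounded weights, deduced from edge counts alone (Lemma~\ref{lem:ms}). It starts from the weight shifting of Motzkin and Straus \cite{MS}. A related inequality for flat weights, in graphs without a fixed color-critical subgraph, is due to Li \cite{Li}. This tool handles the orders $n$ for which $r$ divides $n-t+1$.

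The second tool is the deletion of a vertex of least weight, an idea used for Perron vectors by Nikiforov \cite{Nik} and in \cite{source}. For $\Phi$ this step has no error term (Lemma~\ref{lem:step}), and so it handles the remaining orders.

\paragraph{Organization.}
Section 2 introduces $\Phi$ and states the key result, Lemma~\ref{lem:key}, which is proved in Section 3. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections 4 and 5.

\section{Preliminaries}

From now on $m\ge t$, $k=t-1$ and $\mu=m+r+1$. We use the standard bounds
\begin{equation}\label{eq:turan}
e(H_s)\ge e(T_{s,r})\ge\Bigl(1-\frac1r\Bigr)\frac{s^2}{2}-\frac r8 .
\end{equation}
A graph is \emph{$m$-admissible}, or just \emph{admissible}, if each of its subgraphs of order $s\ge m$ has at most $e(H_s)$ edges. Subgraphs of admissible graphs are admissible. Under the hypothesis of Theorem~\ref{thm:main}, every $\cF$-free graph is admissible.

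Let $G$ have vertex set $V$ and order $n$. Let $\Nb(v)$ be the set of vertices not adjacent to $v$, \emph{including $v$ itself}, and put $c(v)=|\Nb(v)|$. Let $\one$ be the all-ones vector, and set
\[
B=\one\one^T-A(G),\qquad b(S)=\sum_{u,v\in S}B_{uv}=|S|^2-2e(G[S])\quad(S\subseteq V).
\]
If $n_1,\dots,n_r$ are the part sizes of $T_{s-k,r}$, then
\[
g(s):=s^2-2e(H_s)=k+\sum_{i=1}^r n_i^2\ \ge\ k+\frac{(s-k)^2}{r}=:\gamma(s).
\]
We regard $\gamma$ as a function of a real variable. Thus $G$ is admissible if and only if $b(S)\ge g(|S|)$ whenever $|S|\ge m$.

For a parameter $\eta>0$, let $M=(n+\eta)I-Q(G)+\one\one^T$. Then $M=\eta I+\mathrm{diag}(c(v))+B$, so that
\[
(Mx)_v=\eta x_v+\sum_{u\in\Nb(v)}(x_u+x_v)
\]
and
\begin{equation}\label{eq:form}
x^TMx=\eta\|x\|^2+\frac12\sum_{u,v}B_{uv}(x_u+x_v)^2\ \ge\ \eta\|x\|^2+2x^TBx .
\end{equation}
In particular, $M$ is positive definite. Define
\[
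f_G(x)=2\,\one^Tx-x^TMx,\qquad \Phi(G)=\max_{x\ge0}f_G(x).
\]
The unique maximizer $x$ is called the \emph{weight vector} of $G$. It is characterized among nonnegative vectors by
\begin{equation}\label{eq:kkt}
(Mx)_v\ge1\ \text{ for all }v,\qquad (Mx)_v=1\ \text{ if }x_v>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:basic}
\Phi(G)=\one^Tx=x^TMx,\qquad x_v\le\frac1{\eta+2}\ \text{ for all }v.
\end{equation}
For a complete multipartite graph, the vector $x_v=1/(\eta+2c(v))$ satisfies $Mx=\one$ and is therefore the weight vector. Hence, if $T_{n-k,r}$ has part sizes $n_1,\dots,n_r$, then
\[
\varphi_n:=\Phi(H_n)=\frac{k}{\eta+2}+\sum_{i=1}^r\frac{n_i}{\eta+2n_i}.
\]
If $n-k=ra+j$ with $1\le j\le r$, then $H_n$ arises from $H_{n-1}$ by adding a vertex to a part of size $a$. So
\begin{equation}\label{eq:inc}
0<\varphi_n-\varphi_{n-1}=\frac{\eta}{(\eta+2a)(\eta+2a+2)}\le\frac1{\eta+2}.
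\end{equation}

\begin{lem}\label{lem:phiq}
If $q(G)\ge n+\eta$, then $\Phi(G)\ge1$. If $\Phi(G)>1$, then $q(G)>n+\eta$.
\end{lem}

\begin{proof}
Suppose $q(G)\ge n+\eta$, and take an eigenvector $y\ge0$ for $q(G)$ with $\one^Ty=1$. Then $y^TMy\le1$, so $f_G(y)\ge1$. For the second statement, the weight vector $x$ satisfies $x^T(Q(G)-(n+\eta)I)x=\Phi(G)^2-\Phi(G)$ by \eqref{eq:basic}.
\end{proof}

\begin{lem}\label{lem:eta}
Let $(t,r)\ne(1,2)$, $n\ge k+r$ and $\eta_n=q(H_n)-n$. Then $\eta_n>0$, and $\varphi_n=1$ when $\eta=\eta_n$. Moreover:
\begin{enumerate}
\item[(i)] if $r\ge3$, then $\eta_n\ge(1-\frac2r)n-\frac12$, and $\eta_n=(1-\frac2r)n+O(1)$ for fixed $t$ and $r$;
\item[(ii)] if $r=2$, then $|\eta_n^2+(2-k)\eta_n-k(n-k)|\le k$, and so $\eta_n=\sqrt{kn}+O(1)$ for fixed $t$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\eta$ runs over $(0,\infty)$, the value $\varphi_n$ decreases from $(k+r)/2>1$ to $0$. At the point where $\varphi_n=1$, the weight vector of $H_n$ satisfies $Mx=\one$ and $\one^Tx=1$. It is thus a positive eigenvector of $Q(H_n)$ with eigenvalue $n+\eta$, and so $\eta=\eta_n$.

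The lower bound in (i) follows from $q(H_n)\ge4e(H_n)/n$ and \eqref{eq:turan}. By concavity, $1\le\frac{k}{\eta_n+2}+\frac{n}{\eta_n+2n/r}$, which gives the matching upper bound. For $r=2$, the equation $\varphi_n=1$ reads
\[
\frac{2k}{\eta+2}=\frac{\eta}{\eta+2n_1}+\frac{\eta}{\eta+2n_2},
\]
and (ii) follows from $|2n_i-(n-k)|\le1$.
\end{proof}

Label the vertices $1,\dots,n$ so that the weight vector satisfies $x_1\ge\dots\ge x_n$. We call $x$ \emph{spread} if
\[
x_{k+1}>0\qquad\text{and}\qquad\sum_{v}\min\{x_v/x_{k+1},\,1\}\ge\mu .
\]
Both theorems rest on the following lemma.

\begin{lem}\label{lem:key}
Let $\eta>0$, and let $n'\ge\mu$ satisfy $r\mid n'-k$. Suppose that every admissible graph $G'$ of order $n'$ with $\Phi(G')\ge\varphi_{n'}$ has a spread weight vector. Then, for every $n\ge n'$, every admissible graph $G$ of order $n$ with $\Phi(G)\ge\varphi_n$ is isomorphic to $H_n$.
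\end{lem}

\section{Proof of Lemma~\ref{lem:key}}

\begin{lem}\label{lem:ms}
Let $G$ be admissible, and let $p\in[0,1]^V$ have sum $P\ge m+r$. Then $p^TBp\ge\gamma(P)$.
\end{lem}

\begin{proof}
We may assume that $p$ minimizes $p^TBp$ among the vectors in $[0,1]^V$ with sum $P$, and that it has the fewest non-integer entries among all minimizers. Let
\[
S=\{v:p_v=1\},\qquad L=\{v:0<p_v<1\},\qquad \ell=|L|.
\]
If $\ell=0$, then $p^TBp=b(S)\ge\gamma(P)$. So let $\ell\ge1$.

For distinct $u,v\in L$, moving weight $\theta$ from $v$ to $u$ changes $p^TBp$ by
\[
2\theta\bigl((Bp)_u-(Bp)_v\bigr)+2\theta^2(1-B_{uv}).
\]
Hence $(Bp)_u=(Bp)_v$. Also $B_{uv}=0$, since otherwise we could make $p_u$ or $p_v$ an integer at no cost. Thus $L$ is a clique, and $(Bp)_v=|\Nb(v)\cap S|+p_v$ for $v\in L$. Comparing integer and fractional parts, we see that all $v\in L$ have the same value $\sigma=p_v$ and the same value $\beta=|\Nb(v)\cap S|$.

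Put $\phi(y)=b(S)+(2\beta+1)y$. Then $b(S\cup L')=\phi(|L'|)$ for all $L'\subseteq L$, and
\begin{equation}\label{eq:pBp}
P=|S|+\ell\sigma,\qquad p^TBp=\phi(\ell\sigma)-\ell\sigma(1-\sigma).
\end{equation}

\emph{Case 1: $\ell\le r$.} Here $|S|\ge m$. Let $n_1\le\dots\le n_r$ be the part sizes of $T_{|S|-k,r}$. Adding $1$ to $n_1,\dots,n_\ell$ gives the part sizes of $T_{|S|+\ell-k,r}$. Since $\phi$ is affine,
\begin{align*}
p^TBp&\ge(1-\sigma)g(|S|)+\sigma g(|S|+\ell)-\ell\sigma(1-\sigma)\\
&=k+\sum_{i\le\ell}(n_i+\sigma)^2+\sum_{i>\ell}n_i^2\ \ge\ \gamma(P),
\end{align*}
where the last step is the Cauchy--Schwarz inequality.

\emph{Case 2: $\ell>r$.} Put $y_0=\max\{0,m-|S|\}$. Then $\ell\sigma-y_0=\min\{\ell\sigma,P-m\}\ge r\sigma$. The function $\psi(y)=\phi(y)-\gamma(|S|+y)$ is quadratic with leading coefficient $-1/r$. By admissibility, it is nonnegative at $y_0$ and at $\ell$. Therefore
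\[
\psi(\ell\sigma)\ge\frac{(\ell\sigma-y_0)(\ell-\ell\sigma)}{r}\ge\ell\sigma(1-\sigma),
\]
and \eqref{eq:pBp} gives $p^TBp\ge\gamma(P)$.
\end{proof}

\begin{lem}\label{lem:base}
Let $G$ be an admissible graph of order $n=k+ra$ with a spread weight vector $x$. If $\Phi(G)\ge\varphi_n$, then $G\cong H_n$.
\end{lem}

\begin{proof}
Since $x$ is spread, $n\ge m+r+1$, and so $a\ge2$. Put $\tau=x_{k+1}$, $p_v=\min\{x_v/\tau,1\}$ and $X=\sum_{v>k}x_v$. Then $\one^Tp=k+X/\tau\ge\mu$. As $x\ge\tau p$, and $B$ is nonnegative with unit diagonal, Lemma~\ref{lem:ms} yields
\[
x^TBx\ge\tau^2p^TBp+\sum_{v\le k}(x_v^2-\tau^2)\ge\sum_{v\le k}x_v^2+\frac{X^2}{r}.
\]
By \eqref{eq:form} and the Cauchy--Schwarz inequality,
\[
\Phi(G)\le\sum_{v\le k}\bigl(2x_v-(\eta+2)x_v^2\bigr)+2X-\Bigl(\frac{\eta}{ra}+\frac2r\Bigr)X^2
\le\frac{k}{\eta+2}+\frac{ra}{\eta+2a}=\varphi_n .
\]
So equality holds throughout. This forces $x_v=1/(\eta+2)$ for $v\le k$ and $x_v=1/(\eta+2a)$ for $v>k$. Now \eqref{eq:kkt} shows first that $c(v)=1$ for $v\le k$, and then that $c(v)=a$ for $v>k$. Thus $G=K_k\vee R$, where $R$ has $ra$ vertices and $e(T_{ra,r})$ edges.

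Suppose that $R$ has a clique $Z$ with $r+1$ vertices. Then
\[
b(V\setminus Z)=k+ra^2-2(r+1)a+(r+1),
\]
while $g(n-r-1)=k+(r-1)(a-1)^2+(a-2)^2$ is larger by $2$. This contradicts admissibility, as $n-r-1\ge m$. Hence $R$ is $K_{r+1}$-free, and $R\cong T_{ra,r}$ by Tur\'an's theorem.
\end{proof}

\begin{lem}\label{lem:step}
Let $n>\mu$, and suppose that every admissible graph of order $n-1$ with $\Phi\ge\varphi_{n-1}$ is isomorphic to $H_{n-1}$. Then every admissible graph $G$ of order $n$ with $\Phi(G)\ge\varphi_n$ is isomorphic to $H_n$.
\end{lem}

\begin{proof}
Write $n-k=ra+j$ with $1\le j\le r$, and note that $a\ge1$. By hypothesis, $\Phi(G-v)\le\varphi_{n-1}$ for every vertex $v$, with equality only if $G-v\cong H_{n-1}$. Deleting $v$ lowers $c(u)$ by one for each $u\in\Nb(v)\setminus\{v\}$. Hence
\begin{equation}\label{eq:del}
\Phi(G-v)\ge f_G(y)+\sum_{u\in\Nb(v)\setminus\{v\}}y_u^2\qquad\text{whenever }y\ge0\text{ and }y_v=0.
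\end{equation}
Since $\Phi(G)>\varphi_{n-1}$, it follows that the weight vector $x$ of $G$ has no zero entry. So $Mx=\one$.

\begin{claim}
Some vertex $w$ has $c(w)\ge a+1$.
\end{claim}

\begin{proof}
Suppose that $c(v)\le a$ for all $v$. Summing the equations $(Mx)_v=1$ gives $\sum_v(\eta+2c(v))x_v=n$. By \eqref{eq:basic} and $\sum_vc(v)=b(V)\ge g(n)$,
\[
(\eta+2a)\Phi(G)=n+2\sum_v(a-c(v))x_v\le n+\frac{2(na-g(n))}{\eta+2}.
\]
Write $c^*$ for the function $c$ of $H_n$. The same identity for $H_n$ gives
\[
(\eta+2a)\varphi_n=n+2\sum_v\frac{a-c^*(v)}{\eta+2c^*(v)}>n+\frac{2(na-g(n))}{\eta+2},
\]
because $c^*(v)\in\{1,a,a+1\}$ and the value $a+1$ occurs. Thus $\Phi(G)<\varphi_n$, a contradiction.
\end{proof}

Let $\xi$ be the least entry of $x$. From $(Mx)_w=1$ we get
\begin{equation}\label{eq:xi}
\xi\le\frac1{\eta+2a+2}.
\end{equation}
Choose $v$ with $x_v=\xi$, taking $v=w$ if possible, and put $U=\Nb(v)\setminus\{v\}$.

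\begin{claim}
$\Phi(G)-\Phi(G-v)\le\eta\xi^2/(1-2\xi)$. Equality requires $\Nb(u)\subseteq\Nb(v)$ for all $u\in U$.
\end{claim}

\begin{proof}
Let $z$ agree with $x$ on $U$ and vanish elsewhere, and let $e_v$ be the unit vector at $v$. Put
\[
Z=\one^Tz,\qquad\theta=\frac{2\xi}{1-2\xi},\qquad d=\theta z-\xi e_v,\qquad y=x+d .
\]
Then $y\ge0$ and $y_v=0$. Since $Mx=\one$, we have $f_G(y)=\Phi(G)-d^TMd$.

Now $\xi M_{vv}=1-Z$ and $(Mz)_v=Z$. For $u\in U$ we have $(Mz)_u\le1-\xi$, with equality if and only if $\Nb(u)\subseteq\Nb(v)$. Hence
\[
d^TMd\le\xi(1-Z)-2\theta\xi Z+\theta^2(1-\xi)Z .
\]
Also $\sum_{u\in U}y_u^2\ge(1+\theta)^2\xi Z$, since $\xi$ is the least entry. By \eqref{eq:del},
\[
\Phi(G)-\Phi(G-v)\le\xi+\bigl(\theta^2-2\xi(1+\theta)^2\bigr)Z=\xi-\theta Z .
\]
Finally, $1=(Mx)_v\le(\eta+2)\xi+2Z$. Substituting this lower bound on $Z$ proves the claim.
\end{proof}

The function $\eta\xi^2/(1-2\xi)$ is strictly increasing for $0<\xi<1/2$. So Claim 2, \eqref{eq:xi} and \eqref{eq:inc} give
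\[
\Phi(G-v)\ge\Phi(G)-(\varphi_n-\varphi_{n-1})\ge\varphi_{n-1}.
\]
Therefore $G-v\cong H_{n-1}$, and equality holds both in \eqref{eq:xi} and in Claim 2.

Equality in \eqref{eq:xi} forces $c(w)=a+1$ and $x_u=\xi$ for all $u\in\Nb(w)$. In particular, $v=w$. For $u\in U$ we have $\Nb(u)\subseteq\Nb(v)$, so $1=(Mx)_u=(\eta+2c(u))\xi$, and hence $\Nb(u)=\Nb(v)$. Thus $U$ is a part of size $a$ of the complete multipartite graph $G-v$, and $G$ is obtained by adding $v$ to this part. So $G\cong H_n$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}]
Use induction on $n$, with Lemma~\ref{lem:base} for $n=n'$ and Lemma~\ref{lem:step} for $n>n'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The bounds on $n$ imply $n\ge k+r$. We first check that
\begin{equation}\label{eq:etabig}
\eta_n\ge m+2r-2 .
\end{equation}
For $r\ge3$ this follows from Lemma~\ref{lem:eta}(i). For $r=2$, the convex function $y^2+(2-k)y$ is smaller than $k(n-k-1)$ at $y=0$. The same holds at $y=m+2$, since
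\[
(m+2)(m+4)-k(m+2)<kn-k(k+1).
\]
Hence it holds on all of $[0,m+2]$, and Lemma~\ref{lem:eta}(ii) gives $\eta_n>m+2$.

Set $\eta=\eta_n$, so that $\varphi_n=1$. Let $n'\le n$ be the largest integer with $r\mid n'-k$. By \eqref{eq:inc} and \eqref{eq:etabig},
\[
n'\ge(\eta+2)\varphi_{n'}\ge\eta+2-(r-1)\ge\mu .
\]
Let $G'$ be any graph of order $n'$ with $\Phi(G')\ge\varphi_{n'}$, and let $x$ be its weight vector. By \eqref{eq:basic},
\[
\sum_v\frac{x_v}{x_1}\ge(\eta+2)\varphi_{n'}\ge\mu .
\]
Thus $x$ has at least $\mu>k$ positive entries. Since $\min\{x_v/x_{k+1},1\}\ge x_v/x_1$, it is spread. So Lemma~\ref{lem:key} applies.

Now let $G$ be an $\cF$-free graph of order $n$ with $q(G)\ge q(H_n)$. Then $G$ is admissible, and $\Phi(G)\ge1=\varphi_n$ by Lemma~\ref{lem:phiq}. Hence $G\cong H_n$. As $H_n$ is $\cF$-free, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

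Fix $(t,r)\ne(1,2)$, and define
\[
\delta=\frac1{\sqrt r},\qquad\varepsilon=\frac1{\sqrt{r-1}},\qquad\pi=1-\frac1r,\qquad\omega=1-\frac2r,
\]
\[
\lambda_0=(1-\delta)(1+\varepsilon),\qquad\rho=(1+\delta)(1-\varepsilon).
\]
Then
\[
\pi=1-\delta^2=\frac1{1+\varepsilon^2},\qquad\omega=2\pi-1=\pi(1-\varepsilon^2)=\lambda_0\rho .
\]
Since $\delta<\varepsilon\le1$, we also have $0\le\rho<\pi$ and $\rho<\lambda_0$. In particular, $1-\rho>\delta^2$ and $\lambda_0^2>\omega$.

We shall show that the threshold is the point where $\eta_n=\lambda_0m+O(1)$. Throughout this section, the constants implied by $O(\cdot)$ depend only on $t$ and $r$. They do not depend on the constants $C_0$ and $C_1$ below, which are chosen before $n$ is taken large.

\begin{lem}\label{lem:upper}
There is an integer $C_0>0$ such that the following holds for all large $n$ with $r\mid n-k$. Let $\eta\in\{\eta_n,\dots,\eta_{n+r-1}\}$, and define $m$ by $\mu=m+r+1=\lfloor\eta/\lambda_0\rfloor-C_0$. Then every $m$-admissible graph $G$ of order $n$ with $\Phi(G)\ge\varphi_n$ has a spread weight vector.
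\end{lem}

\begin{proof}
By Lemma~\ref{lem:eta} and \eqref{eq:inc}, as $n\to\infty$ we have
\[
\eta\to\infty,\qquad\frac\eta n=\omega+O\Bigl(\frac1\eta\Bigr),\qquad\frac\mu n\to\rho,\qquad\Phi(G)\ge1-o(1).
\]
Let $x_1\ge\dots\ge x_n$ be the entries of the weight vector, and let $\bar x$ be the mean of $x_{\mu+1},\dots,x_n$.

\medskip\noindent\emph{Step 1: $n\bar x\ge(1+2\pi\varepsilon)^{-1}-o(1)$.}
For $S\subseteq V$, put $Y(S)=\sum_{u\in S,\,v\notin S}B_{uv}(x_u+x_v)$. First let $S$ be the support of $x$. Summing \eqref{eq:kkt} over $S$ and over its complement gives $|S|\ge\eta\Phi(G)+Y(S)$ and $n-|S|\le Y(S)$. Hence
\[
2|S|\ge n+\eta\Phi(G)\ge(2\pi-o(1))n>2\mu,
\]
so $x_{\mu+1}>0$.

Now let $S=\{1,\dots,\mu\}$. We have $x_v\ge\bar x>0$ on $S$, and $b(S)\ge\gamma(\mu)$. The same two summations give
\begin{align*}
\mu&\ge\eta\bigl(\Phi(G)-(n-\mu)\bar x\bigr)+2\bar x\gamma(\mu)+Y(S),\\
n-\mu&\le\eta(n-\mu)\bar x+2(n-\mu)^2\bar x+Y(S).
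\end{align*}
Eliminating $Y(S)$, we obtain
\[
2\bar x\bigl[(n-\mu)(\eta+n-\mu)-\gamma(\mu)\bigr]\ge n+\eta\Phi(G)-2\mu\ge2(\pi-\rho-o(1))n .
\]
After division by $n^2$, the bracket tends to
\[
(1-\rho)(2\pi-\rho)-\rho^2/r=(\pi-\rho)(1+2\pi\varepsilon).
\]
To check this identity, note that its two sides differ by
\[
\pi\bigl[1-2\pi\varepsilon+\rho^2-2\rho(1-\varepsilon)\bigr]=\pi\bigl[1-\pi(1+\varepsilon^2)\bigr]=0 .
\]
This proves Step 1.

\medskip
Suppose now that $x$ is not spread. The continuous function $\tau\mapsto\sum_v\min\{x_v/\tau,1\}$ exceeds $\mu$ at $\tau=x_{\mu+1}$ and is less than $\mu$ at $\tau=x_{k+1}$. Choose $\tau$ between these values so that the numbers $p_v=\min\{x_v/\tau,1\}$ have sum $\mu$. Let $j$ be the number of entries of $x$ larger than $\tau$. Then $k<j<\mu$. Put
\[
\Gamma=\sqrt{\gamma(\mu)}=\delta\mu+O(1),\qquad h=\lceil\mu-\Gamma\rceil,\qquad d=\mu-j .
\]

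\noindent\emph{Step 2: if $j>h$, then $(\eta+2d)\tau\ge1$.}
Here $0<d\le\Gamma$. Since $\tau d=\sum_{v>j}x_v\ge(n-\mu+d)\bar x$,
\[
(\eta+2d)\tau\ge\bar x\Bigl[\eta+2(n-\mu)+2\Gamma+\frac{\eta(n-\mu)-2d(\Gamma-d)}{d}\Bigr].
\]
We have $\eta+2(n-\mu)+2\Gamma=(1+2\pi\varepsilon+o(1))n$. Moreover, $2d(\Gamma-d)\le\Gamma^2/2$, and
\[
\frac{\eta(n-\mu)-\Gamma^2/2}{\Gamma}=(\kappa+o(1))n,\qquad\text{where }\kappa=\frac{\lambda_0(1-\rho)}{\delta}-\frac{\delta\rho}{2}.
\]
The constant $\kappa$ is positive, because $\lambda_0>\rho$ and $1-\rho>\delta^2$. As $d\le\Gamma$, the bracket is at least $(1+2\pi\varepsilon+\kappa-o(1))n$. So Step 2 follows from Step 1.

\medskip\noindent\emph{Step 3: with $\ell=\min\{j,h\}$, we have}
\begin{equation}\label{eq:step3}
\Phi(G)\le\frac\ell\eta+\Bigl(\frac{\eta}{n-\ell}+\frac{2(\mu-k)^2}{r(\mu-\ell)^2}\Bigr)^{-1}.
\end{equation}
Put $y=\tau p$ and $z=x-y$, so that $z_1\ge\dots\ge z_j>0=z_{j+1}=\dots=z_n$. For all $u$ and $v$,
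\[
x_ux_v\ge(\tau^2+\tau z_{\min\{u,v\}})\,p_up_v .
\]
By Lemma~\ref{lem:ms}, $p^TBp\ge\Gamma^2$. Therefore
\[
x^TBx\ge\tau^2\Gamma^2+\tau\sum_{i=1}^j(z_i-z_{i+1})\beta_i,
\qquad\text{where }\beta_i=\sum_{\min\{u,v\}\le i}B_{uv}p_up_v\ge0 .
\]
For $h<i\le j$ we have $\sum_{v>i}p_v=\mu-i$, and hence
\[
\beta_i\ge\Gamma^2-(\mu-i)^2\ge(\mu-h)^2-(\mu-i)^2\ge2d(i-h).
\]
Summation by parts gives
\[
x^TBx\ge\tau^2\Gamma^2+2\tau d\sum_{h<v\le j}z_v .
\]
On the other hand, for $h<v\le j$, Step 2 gives
\[
2x_v-\eta x_v^2\le2y_v-\eta y_v^2+2(1-\eta\tau)z_v\le2y_v-\eta y_v^2+4\tau d\,z_v .
\]
For $v\le\ell$ we use $2x_v-\eta x_v^2\le1/\eta$, and for $v>j$ we have $x_v=y_v$. Put $X=\sum_{v>\ell}y_v=\tau(\mu-\ell)$. By \eqref{eq:form} and the Cauchy--Schwarz inequality,
\[
\Phi(G)\le\frac\ell\eta+\sum_{v>\ell}(2y_v-\eta y_v^2)-2\tau^2\Gamma^2
\le\frac\ell\eta+2X-\Bigl(\frac\eta{n-\ell}+\frac{2\Gamma^2}{(\mu-\ell)^2}\Bigr)X^2 .
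\]
Maximizing over $X$ and using $\Gamma^2\ge(\mu-k)^2/r$ yields \eqref{eq:step3}.

\medskip\noindent\emph{Step 4: the right side of \eqref{eq:step3} is less than $\varphi_n$.}
Set
\[
\sigma=\frac{\ell-k}{\eta},\qquad\omega'=\frac{\eta}{n-k},\qquad\lambda=\frac{\eta}{\mu-k},\qquad
\Psi_\alpha(\sigma)=\sigma+\Bigl(\frac{\alpha}{1-\alpha\sigma}+\frac{2/r}{(1-\lambda\sigma)^2}\Bigr)^{-1}.
\]
The right side of \eqref{eq:step3} equals $k/\eta+\Psi_{\omega'}(\sigma)$, whereas $\varphi_n=k/(\eta+2)+\Psi_{\omega'}(0)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\Psi_{\omega'}(0)-\Psi_{\omega'}(\sigma)>2k/\eta^2 .
\end{equation}

We have $\omega'=\omega+O(1/\eta)$, $\lambda\to\lambda_0$ and $\lambda\ge\lambda_0+\lambda_0^2C_0/\eta$. Since $k<\ell\le h$,
\[
\frac1\eta\le\sigma\le\frac{1-\delta}{\lambda}+O\Bigl(\frac1\eta\Bigr).
\]
Thus $1-\lambda\sigma$, $1-\omega\sigma$ and $1-\omega'\sigma$ are bounded away from $0$. So the mixed derivative $\partial_\alpha\partial_\sigma\Psi$ is bounded on the relevant range, and
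\[
\Psi_{\omega'}(0)-\Psi_{\omega'}(\sigma)=\Psi_\omega(0)-\Psi_\omega(\sigma)+O(\sigma/\eta).
\]
Using $2/r=1-\omega$, we compute that $\Psi_\omega(0)=1$ and
\[
1-\Psi_\omega(\sigma)=\frac{(1-\omega)\,\sigma L(\sigma)}{\omega(1-\lambda\sigma)^2+(1-\omega)(1-\omega\sigma)},
\qquad L(\sigma)=2\lambda-2\pi-(\lambda^2-\omega)\sigma .
\]
The denominator lies in $(0,1]$. As $\lambda^2>\omega$, the function $L$ is decreasing, so
\[
L(\sigma)\ge\Lambda(\lambda)-O(1/\eta),\qquad\text{where }\Lambda(\lambda)=(1+\delta)\lambda-2\pi+\frac{\omega(1-\delta)}{\lambda}.
\]
Now $\Lambda(\lambda_0)=\pi(1+\varepsilon)-2\pi+\pi(1-\varepsilon)=0$, and $\Lambda'\ge2\delta$ on $[\lambda_0,\infty)$. Hence $L(\sigma)\ge(2\delta\lambda_0^2C_0-O(1))/\eta$, which is positive if $C_0$ is large. It follows that
\[
\Psi_{\omega'}(0)-\Psi_{\omega'}(\sigma)\ge\frac\sigma\eta\Bigl(\frac{4\delta\lambda_0^2}{r}\,C_0-O(1)\Bigr).
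\]
Since $\sigma\ge1/\eta$, this gives \eqref{eq:goal} for a large enough $C_0$.

\medskip
Steps 3 and 4 contradict $\Phi(G)\ge\varphi_n$. Hence $x$ is spread.
\end{proof}

The matching construction is a complete split graph.

\begin{lem}\label{lem:lower}
There is a constant $C$ such that, if $n$ is large and $\eta_n\le\lambda_0m-C$, then some $m$-admissible graph $G$ of order $n$ has $q(G)>q(H_n)$.
\end{lem}

\begin{proof}
Let $\eta=\eta_n$ and $j=\lceil\eta/(1+\varepsilon)\rceil+C_1$, where $C_1$ is a large integer. Then $j/n\to\pi(1-\varepsilon)<1$. Take $G=K_j\vee\overline K_{n-j}$. With $\sigma=j/\eta$,
\[
\Phi(G)=\frac{j}{\eta+2}+\frac{n-j}{\eta+2(n-j)}=\sigma+\frac{1-\omega\sigma}{\omega+2(1-\omega\sigma)}+O\Bigl(\frac1\eta\Bigr).
\]
At $\sigma=1/(1+\varepsilon)$ we have $1-\omega\sigma=\pi\varepsilon(1+\varepsilon)$ and $\omega+2(1-\omega\sigma)=\pi(1+\varepsilon)^2$. So the main term equals $1$ at this point, and its derivative there is $1-\omega^2/(\omega+2(1-\omega\sigma))^2>0$. Thus $\Phi(G)>1$ if $C_1$ is large enough, and $q(G)>q(H_n)$ by Lemma~\ref{lem:phiq}.

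If $C$ is large in terms of $C_1$, then $j\le(1-\delta)m-r$. Every set $S$ of $s\ge m$ vertices contains an independent set of size $s-j$. Hence
\[
b(S)\ge(s-j)^2\ge(\delta s+r)^2\ge\frac{s^2}{r}+\frac r4\ge g(s),
\]
by \eqref{eq:turan}. So $G$ is $m$-admissible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Let $n$ be large in terms of $t$ and $r$. Put $\eta=\eta_n$ and $m^*=\lfloor\eta/\lambda_0\rfloor-C_0-r-1$.

Suppose that $m\le m^*$ and that $\cF$ satisfies the hypothesis of Theorem~\ref{thm:main}. Then every $\cF$-free graph is $m^*$-admissible. Let $n'\le n$ be the largest integer with $r\mid n'-k$. By Lemma~\ref{lem:upper} at order $n'$, the hypothesis of Lemma~\ref{lem:key} holds with $m^*$ in place of $m$. Together with Lemma~\ref{lem:phiq}, this gives $\EX_q(n,\cF)=\{H_n\}$.

For the lower bound, let $\cF_m$ consist of all graphs of order $s\ge m$ with more than $e(H_s)$ edges. The $\cF_m$-free graphs are exactly the $m$-admissible ones. Each $H_s$ is admissible, since any of its subgraphs on at least $m$ vertices becomes $r$-partite when $k$ suitable vertices are deleted. So $H_s\in\EX(s,\cF_m)$ for all $s\ge m$. However, Lemma~\ref{lem:lower} shows that $H_n\notin\EX_q(n,\cF_m)$ when $\eta_n\le\lambda_0m-C$.

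Thus there is a constant $C'$ such that, for large $n$, the conclusion holds for all $\cF$ if $\eta_n\ge\lambda_0m+C'$, and fails for $\cF_m$ if $\eta_n\le\lambda_0m-C'$. For $r\ge3$, Lemma~\ref{lem:eta}(i) now gives $N_{t,r}(m)=\lambda_0m/\omega+O(1)$, and
\[
\frac{\lambda_0}{\omega}=\frac1\rho=\frac{r-\sqrt r}{r-1-\sqrt{r-1}}.
\]
For $r=2$, Lemma~\ref{lem:eta}(ii) gives $N_{t,2}(m)=\lambda_0^2m^2/k+O(m)$, and $\lambda_0^2=(2-\sqrt2)^2=6-4\sqrt2$.
\end{proof}

\end{document}
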